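\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Pairs of Skew Lines in Any Degree]{Hilbert Scheme of a Pair of Skew Lines on Hypersurfaces of Any Degree}
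\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H(X)$ be the closure, in the Hilbert scheme of $X$, of the locus of pairs of skew lines. For $n\ge4$ and $d\ge3$, we prove that $H(X)$ is normal for every smooth hypersurface $X\subseteq\bbP^n$ of degree $d$ if and only if $n\ge 2d-2$. In this range we give an exact smoothness criterion for $n\ge5$ and the optimal bound on the singular locus. Normality and the criterion extend to complete intersections. The cubic case was studied by Y.~Zhang, and we correct the criterion given there: $H(X)$ is singular exactly when $X$ has a higher triple line or a plane of the second type. These conditions define two distinct irreducible divisors. For cubic fourfolds the first is not a Noether--Lefschetz divisor, which answers a question of Addington.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Pairs of skew lines in $\bbP^n$ and their flat limits form a component $H(\bbP^n)$ of the Hilbert scheme. Its structure was determined by Chen, Coskun and Nollet.

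\begin{theorem}[{\cite[Thm.~1.1 and \S2]{CCN}}]\label{thm_CCN}
For $n\ge3$, $H(\bbP^n)$ is smooth of dimension $4n-4$. It has four orbits under the projective linear group: \textup{(I)} two skew lines; \textup{(II)} a double line on a smooth quadric surface; \textup{(III)} two incident lines with a spatial embedded point at their intersection; \textup{(IV)} a planar double line with a spatial embedded point.
\end{theorem}

For $X\subseteq\bbP^n$, the subschemes of type (I) form an open subscheme of $\Hilb(X)$. We write $H(X)$ for its scheme-theoretic closure. Zhang proved that $H(X)$ is smooth for every smooth cubic threefold \cite{Z1}. The main results of \cite{Z2} concern smooth cubics of dimension at least four. They state that $H(X)$ is always normal, that it is smooth for general $X$, and that it is singular exactly when $X$ has a \emph{higher triple line}. We treat these three questions in every degree.

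\subsection{Hypersurfaces of any degree}
Throughout, $X\subseteq\bbP^n$ is a smooth complete intersection of hypersurfaces of degrees $d_1,\dots,d_r\ge2$, and $F$ is its Fano scheme of lines. We put
$$d=d_1+\dots+d_r,\qquad m=\dim X=n-r,\qquad \delta=m+n-d-2,$$
and assume $d\ge3$ and $m\ge3$. The number $\delta$ is the expected dimension of $F$.

Three configurations govern the singularities of $H(X)$. A line $L$ is \emph{obstructed} if $H^1(N_{L|X})\ne0$. Two lines meeting at $p$ form a \emph{tangential pair} if the velocities of $p$, under first-order deformations of the two pointed lines, do not span the tangent space of $X$. A line is \emph{degenerate} if it satisfies a second-order condition which, on a cubic, says that it is a higher triple line. Definition~\ref{def_three} gives the details.

\begin{theorem}\label{thm_main}
Let $X$ be any smooth complete intersection with $n\ge2d-2$.
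\begin{enumerate}
\item $H(X)$ is an irreducible normal local complete intersection of dimension $2\delta$. Its singular locus has codimension at least $n-2d+4$.
\item If $m\ge4$, then $H(X)$ is smooth if and only if $X$ has no obstructed line, no tangential pair and no degenerate line.
\end{enumerate}
\end{theorem}

For cubics the hypothesis is just $n\ge4$. For hypersurfaces of higher degree, neither the range nor the bound can be improved.

\begin{theorem}\label{thm_optimal}
Let $n\ge4$ and $d\ge4$.
\begin{enumerate}
\item If $n\le 2d-3$, there is a smooth hypersurface $X\subseteq\bbP^n$ of degree $d$ such that $H(X)$ is not normal.
\item If $n\ge2d-2$ and $X$ is the Fermat hypersurface of degree $d$, then $\Sing H(X)$ has codimension exactly $n-2d+4$.
\end{enumerate}
\end{theorem}

We do not claim that the range is optimal for $r\ge2$. For general $X$ no bound on the degree is needed.

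\begin{theorem}\label{thm_general}
If $X$ is a general complete intersection of any multidegree with $\delta\ge0$, then $H(X)$ is smooth of dimension $2\delta$. It is irreducible if $\delta\ge1$.
\end{theorem}

\subsection{Cubic hypersurfaces}
Let $X$ be a smooth cubic. We say that a plane $P\subseteq X$ is \emph{of the second type} if some $\bbP^{n-3}$ is tangent to $X$ along $P$. Every plane in a cubic fourfold is of the second type.

\begin{theorem}\label{thm_cubic}
Let $X\subseteq\bbP^n$ be a smooth cubic hypersurface with $n\ge5$.
\begin{enumerate}
\item $H(X)$ is smooth if and only if $X$ has no higher triple line and no plane of the second type.
\item $\dim\Sing H(X)\le2n-9$, with equality for the Fermat cubic.
\item $H(X)$ is locally factorial and has terminal hypersurface singularities.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop_singlocus} lists all the singular points.

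\begin{theorem}\label{thm_divisors}
Let $n\ge5$. In the space of smooth cubics, those with a higher triple line form an irreducible divisor $\cD_1$, and those with a plane of the second type form an irreducible divisor $\cD_2\ne\cD_1$. For $n=5$, the divisor $\cD_1$ is not contained in any of Hassett's Noether--Lefschetz divisors.
\end{theorem}

In particular, a general cubic fourfold containing a plane has no higher triple line, and yet $H(X)$ is singular. So the criterion of \cite[Thm.~1.6]{Z2} needs the extra condition on planes, in every dimension at least four. The omission occurs in case (3) of the proof of \cite[Prop.~3.5]{Z2}. There a plane tangent to $X$ along two lines is excluded for degree reasons, which is not valid when the plane lies in $X$. The statements of \cite{Z2} on normality and on general cubics are true, and are special cases of Theorems~\ref{thm_main} and~\ref{thm_general}. Our proofs do not depend on \cite{Z2}.

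\subsection{Strategy of the proof}
In \cite{Z2}, a double cover of $H(X)$ is studied as an iterated blow-up of $F\times F$. In higher degree $F$ may be singular, so we work instead with the scheme-theoretic intersection
$$\cH(X)=H(\bbP^n)\cap\Hilb(X).$$
Like $F$, it is the zero scheme of a section of a globally generated bundle on a smooth variety. A two-parameter slice through the closed orbit turns transversality of this section into linear algebra. This gives a smoothness criterion for $\cH(X)$ in all degrees (Theorem~\ref{thm_criterion}). A bound on families of non-free lines then shows that $\cH(X)$ is normal and equal to $H(X)$ when $n\ge2d-2$. Below this range, non-normality comes from pairs of lines through an Eckardt point.

\subsection{Relations to other work}
\subsubsection*{Non-free lines}
Lemma~\ref{lem_nonfree} is a variant of an estimate of Beheshti and Riedl for hypersurfaces \cite[Thm.~2.4]{BR}. We need it for complete intersections and with a constant smaller by one, so we give a proof. See also \cite{Yu} for recent work on the dimension of $F$.

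\subsubsection*{Lines of the second type}
On a cubic threefold, the triple lines are the singular points of the curve of lines of the second type \cite{BB}. Remark~\ref{rem_F2} extends this to all dimensions and answers \cite[Question~1.12]{Z2}. The use of the Gauss map in Lemma~\ref{lem_gauss} follows \cite[Lem.~10.15]{CG} and \cite[Prop.~2.8]{Z2}.

\subsubsection*{Noether--Lefschetz divisors}
The last part of Theorem~\ref{thm_divisors} answers a question of Addington \cite[Question~1.13]{Z2}. The idea of recognizing a non-special divisor by its singularities is due to Ranestad and Voisin \cite{RV}. Other non-special divisors are constructed and surveyed in \cite{MV}.

\medskip
\noindent\textbf{Structure of the Paper}. Section~\ref{sec_lines} treats lines on $X$. Section~\ref{sec_tangent} proves the criterion for $\cH(X)$ and Theorem~\ref{thm_general}. Sections~\ref{sec_normal} and~\ref{sec_optimal} prove Theorems~\ref{thm_main} and~\ref{thm_optimal}. Sections~\ref{sec_cubic} and~\ref{sec_divisors} prove Theorems~\ref{thm_cubic} and~\ref{thm_divisors}.

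\medskip
\noindent\textbf{Notations}.
\begin{itemize}
\item $\bbP^n=\bbP(V)$. A nonzero vector and the point it spans have the same name.
\item For $U\subseteq V$, $S(U)=\bigoplus_i\Sym^{d_i}U$ and $S'(U)=\bigoplus_i\Sym^{d_i-1}U$. If $\dim U=2$, these have dimensions $d+r$ and $d$.
\item $V^*$ acts on symmetric tensors by derivations. If $p$ belongs to a chosen basis, $\partial_p$ is the derivative with respect to $p$.
\item $f:S(V)\to\C$ is the linear form obtained by polarizing the equations $f_i$ of $X$. It sends $x^{d_i}$, in the $i$-th summand, to $f_i(x)$.
\item $\nabla:S'(V)\to V^*$ is given by $\nabla(Q)(v)=f(vQ)$.
\end{itemize}

\section{Lines on Complete Intersections}\label{sec_lines}

\subsection{First order data}
Smoothness of $X$ means that
\begin{equation}\label{eq_smooth}
\nabla\text{ is injective on }S'(\la p\ra)\text{ for every }p\in X.
\end{equation}
The affine tangent space at $p$ is $T_p=\nabla(S'(\la p\ra))^\perp\subseteq V$, of dimension $m+1$. For a line $L=\bbP(U)\subseteq X$ with normal bundle $N=N_{L|X}$, put
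$$K_L=\ker\nabla|_{S'(U)},\qquad c(L)=\dim K_L,\qquad T_L=\nabla(S'(U))^\perp=\bigcap_{p\in L}T_p.$$
The sequence $0\to N\to (V/U)\otimes\cO_L(1)\to\bigoplus\cO_L(d_i)\to0$ gives
\begin{equation}\label{eq_TL}
H^1(N(-1))=K_L^*,\qquad H^0(N(-1))=T_L/U,\qquad \dim T_L/U=n-d-1+c(L).
\end{equation}
So $L$ is free if and only if $c(L)=0$. Splitting $N$ into line bundles shows that
\begin{equation}\label{eq_h1}
h^0(N)-\delta=h^1(N)\le c(L)-1\quad\text{if }c(L)\ge1.
\end{equation}

Call $\xi\in S(V)$ \emph{critical} if $\nabla(\partial\xi)=0$ for all $\partial\in V^*$. Equivalently, $f$ vanishes on $\mathfrak{gl}(V)\cdot\xi$. A map $\phi\in\Hom(U,V)$, acting as a derivation, is a first-order deformation of $L$ in $X$ if and only if $f(\phi\cdot A)=0$ for all $A\in S(U)$. Dually, $H^1(N)^*$ is the space of critical elements of $S(U)$. For $p\in L$, let $M(L,p)$ be the space of vectors $\phi(p)$, where $\phi$ runs over these deformations. Then $T_L\subseteq M(L,p)\subseteq T_p$.

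\begin{definition}\label{def_three}
\begin{enumerate}
\item $L$ is \emph{obstructed} if $S(U)$ contains a nonzero critical element.
\item Distinct lines $L_1,L_2\subseteq X$ through $p$ form a \emph{tangential pair} if $M(L_1,p)+M(L_2,p)\ne T_p$.
\item $L$ is \emph{degenerate} if $C+vQ$ is critical for some $v\in T_L\setminus U$, some $C\in S(U)$ and some nonzero $Q\in S'(U)$.
\end{enumerate}
\end{definition}

In (3), differentiating with respect to $v$ gives $Q\in K_L$. So degenerate lines are not free.

\begin{lemma}\label{lem_M}
\begin{enumerate}
\item Let $L=\bbP(U)$ be unobstructed, with $U=\la p,q\ra$. Then $A\mapsto\nabla(\partial_pA)$ is an isomorphism from $\{A\in S(U):\partial_qA\in K_L\}$ onto $M(L,p)^\perp$. It carries $S(\la p\ra)$ onto $T_p^\perp$. Hence $M(L,p)$ has codimension $c(L)$ in $T_p$.
\item Let $L_i=\bbP(U_i)$, $U_i=\la p,q_i\ra$, be two distinct unobstructed lines. Then $A_1+A_2\mapsto\nabla(\partial_pA_1)$ is an isomorphism from the space of critical elements of $S(U_1)+S(U_2)$ onto $(M(L_1,p)+M(L_2,p))^\perp/T_p^\perp$.
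\end{enumerate}
\end{lemma}

\begin{proof}
A form $\mu\in V^*$ vanishes on $M(L,p)$ exactly when $\phi\mapsto\mu(\phi(p))$ is one of the defining equations
$$\phi\mapsto f\bigl(\phi(p)\partial_pA+\phi(q)\partial_qA\bigr),\qquad A\in S(U).$$
This means $\mu=\nabla(\partial_pA)$ and $\partial_qA\in K_L$. The kernel of the map in (1) consists of critical elements, so it is zero. The remaining claims in (1) hold because $\partial_q:S(U)\to S'(U)$ is onto with kernel $S(\la p\ra)$.

The sum $A_1+A_2$ is critical if and only if $\partial_{q_i}A_i\in K_{L_i}$ for $i=1,2$ and $\nabla(\partial_pA_1)=-\nabla(\partial_pA_2)$. Since $S(U_1)\cap S(U_2)=S(\la p\ra)$, part (2) follows from (1).
\end{proof}

\subsection{Families of non-free lines}

\begin{lemma}\label{lem_nonfree}
Let $\cB\subseteq F$ be an irreducible locally closed subvariety on which $c(L)=c\ge1$ is constant. Let $\Sigma$ be the closure of the union of its lines. Then
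$$\dim\cB+c\le\dim\Sigma+d-3\le m+d-4.$$
\end{lemma}

\begin{proof}
If $\Sigma=X$, generic smoothness would make the general line of $\cB$ free. This proves the second inequality.

Let $E=\C^2$ with basis $a,b$. Let $\Gamma\subseteq\Hom(E,V)\times\bbP(S'(E))$ be the closure of the set of pairs $(\phi,[Q])$ such that $\phi$ is injective, $L=\bbP(\phi E)$ lies in $\cB$, and $\phi_*Q\in K_L$. It is irreducible of dimension $\dim\cB+4+(c-1)$. Every point of $\Gamma$ satisfies $\nabla(\phi_*Q)=0$, and $\phi(E)$ lies in the affine cone over $\Sigma$.

The variety $\Gamma$ is $\GL(E)$-invariant, and its fibers over $\bbP(S'(E))=\bbP^{d-1}$ are cones. So its image is $\{[Q]:(0,[Q])\in\Gamma\}$, which is closed and invariant. By Borel's fixed point theorem, the image contains a point $[Q_0]$ with $Q_0\in S'(\la a\ra)$. On the fiber over $[Q_0]$, condition \eqref{eq_smooth} forces $\phi(a)=0$. This nonempty fiber therefore has dimension at most $\dim\Sigma+1$. Hence $\dim\Gamma\le(\dim\Sigma+1)+(d-1)$, which is the first inequality.
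\end{proof}

\section{Tangent Spaces of $\cH(X)$}\label{sec_tangent}

\subsection{A slice}
Identify $\GL(V)$ with the set of bases $g=(p,q,v,w,\dots)$ of $V$, and let $x_0,\dots,x_n$ be the coordinates dual to $g$. For $(s,t)\in\C^2$, let $\Phi(g,s,t)$ be the subscheme with ideal
$$(x_2^2-sx_1^2,\ x_2x_3-stx_0x_1,\ x_3^2-st^2x_0^2,\ x_1x_3-tx_0x_2,\ x_4,\dots,x_n).$$
If $st\ne0$ and $\sigma^2=s$, it is the union of the skew lines $\la p\pm t\sigma w,\ q\pm\sigma v\ra$. It has type (II) if $s=0\ne t$, type (III) if $t=0\ne s$, and type (IV) if $s=t=0$. The Hilbert polynomial is constant, so we get a surjective equivariant morphism
$$\Phi:\GL(V)\times\C^2\to H(\bbP^n).$$
Any rescaling of $s$ and $t$ can be compensated by rescaling $v$ and $w$.

\begin{lemma}
$\Phi$ is smooth.
\end{lemma}

\begin{proof}
By equivariance and rescaling, it suffices to show that $d\Phi$ is onto at $(g,0,0)$. The scheme $Z_0=\Phi(g,0,0)$ determines the flag $\la p\ra\subset\la p,q\ra\subset\la p,q,v\ra\subset\la p,q,v,w\ra$, so its orbit has dimension at least $4n-6$. The diagonal torus fixes $Z_0$ and acts on the tangent space of the orbit through roots of $\GL(V)$. The images of $\partial/\partial s$ and $\partial/\partial t$ are nonzero, because $x_1^2$ and $x_0x_2$ do not vanish on $Z_0$. They are eigenvectors, with the characters of $x_1^2/x_2^2$ and $x_0x_2/(x_1x_3)$. These characters are distinct and are not roots. So $d\Phi$ has rank $4n-4$.
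\end{proof}

\subsection{Equations of $\cH(X)$}
The ideal of $Z_0$ is strongly stable for the order $x_n>\dots>x_0$ and is generated in degrees at most two. It is therefore $2$-regular \cite{EK}. By semicontinuity, so is the ideal of every $Z\in H(\bbP^n)$. Thus the spaces $\cE_Z=\bigoplus_iH^0(\cO_Z(d_i))$ form a vector bundle $\cE$ of rank $2(d+r)$, which is a quotient of $S(V)^*\otimes\cO$. The zero scheme of the section given by $f$ is $\cH(X)$. Each component of $\cH(X)$ has dimension at least $4n-4-2(d+r)=2\delta$. We call $Z\in\cH(X)$ \emph{transverse} if the differential of the section at $Z$ is onto, that is, if $\cH(X)$ is smooth of dimension $2\delta$ at $Z$.

We now write down a frame of $\Phi^*\cE^*\subseteq S(V)\otimes\cO$. Let $U=\la p,q\ra$. For $G\in S(U)$, define $G^+$ and $G^-$, polynomial in $s=\sigma^2$ and $t$, by
$$G(p+t\sigma w,\ q+\sigma v)=G^++\sigma G^-.$$
For $C\in S(U)$, $B\in qS'(U)$ and $A\in S(\la p\ra)$, put
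\begin{equation}\label{eq_frame}
\xi(s,t)=C^++B^-+t^{-1}A^-.
\end{equation}
This is polynomial in $s$ and $t$, with $t^{-1}A^-\equiv w\,\partial_pA$ modulo $st^2$. Its part of degree at most one in $v,w$ is
\begin{equation}\label{eq_s0}
\xi(0,t)=C+v\,\partial_qB+w\,(t\,\partial_pB+\partial_pA),
\end{equation}
which determines $(C,B,A)$. So the elements \eqref{eq_frame} form a subbundle of rank $2(d+r)$. For $st\ne0$ they annihilate the equations of the two lines. Hence this subbundle is $\Phi^*\cE^*$, and the functions $f(\xi(s,t))$ are the equations of $\Phi^{-1}(\cH(X))$.

At $(s,t)=(1,0)$, put $U_1=\la p,q+v\ra$ and $U_2=\la p,q-v\ra$. Then
\begin{equation}\label{eq_III}
\xi=A_1+A_2+w\,\partial_pA,\qquad \frac{\partial\xi}{\partial t}=w\,(\partial_pA_1-\partial_pA_2),
\end{equation}
where $A_1=\frac12(C+B)(p,q+v)$ and $A_2=\frac12(C-B)(p,q-v)$. The sum $A_1+A_2$ runs over $S(U_1)+S(U_2)$. At $(s,t)=(0,0)$, put $Q=\partial_qB$, which runs over $S'(U)$. Then
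\begin{equation}\label{eq_IV}
\xi=C+vQ+w\,\partial_pA,\qquad
\frac{\partial\xi}{\partial t}=w\,\partial_pB,\qquad
\frac{\partial\xi}{\partial s}=\frac{v^2}{2}\,\partial_q^2C+\frac{v^3}{6}\,\partial_q^2Q.
\end{equation}

Since $\cE_Z^*$ determines $Z$, the points of $\cH(X)$ not of type (I) are given by the following data.
\begin{itemize}
\item[(II)] A line $L\subseteq X$ and a point of $\bbP H^0(N_{L|X})$.
\item[(III)] Two lines of $X$ meeting at $p$ and spanning a plane $\bbP(W)$, and $w\in\bbP(T_p/W)$.
\item[(IV)] A line $L=\bbP(U)\subseteq X$, a point $p\in L$, a space $W=U+\la v\ra$ with $v\in T_L\setminus U$, and $w\in\bbP(T_p/W)$.
\end{itemize}
In (III) and (IV), $w$ varies in a $\bbP^{m-3}$. In particular, $\cH(X)$ is nonempty as soon as $X$ contains two lines.

\subsection{Smoothness criterion}

\begin{proposition}\label{prop_transverse}
Let $Z\in\cH(X)$.
\begin{itemize}
\item[(I)] $Z$ of type \textup{(I)} is non-transverse if and only if one of its lines is obstructed.
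\item[(II)] If $Z$ of type \textup{(II)} is non-transverse, its line is obstructed.
\item[(III)] $Z$ of type \textup{(III)} is non-transverse if and only if there is a nonzero critical element $A_1+A_2\in S(U_1)+S(U_2)$ with $f(w\,\partial_pA_1)=0$.
\item[(IV)] $Z$ of type \textup{(IV)} is non-transverse if and only if there is a nonzero critical element $C+vQ$, with $C\in S(U)$, $Q=\partial_qB$ and $B\in qS'(U)$, such that
$$f(w\,\partial_pB)=0\quad\text{and}\quad f\bigl(3v^2\,\partial_q^2C+v^3\,\partial_q^2Q\bigr)=0.$$
\end{itemize}
\end{proposition}

\begin{proof}
Since $\Phi$ is smooth, $Z=\Phi(g,s,t)$ is non-transverse exactly when the function $f(\xi)$ has zero differential at $(g,s,t)$ for some $(C,B,A)\ne0$. Its derivatives along $\GL(V)$ vanish if and only if $\xi$ is critical. If $s\ne0$, the image of $\partial/\partial s$ is tangent to the orbit of $Z$, so it gives no further condition. The same holds for $t$.

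In type (I), $\cE_Z^*=S(U')\oplus S(U'')$, where $\bbP(U')$ and $\bbP(U'')$ are the two lines. An element is critical if and only if both its components are. In type (II), take $t=1$ and $G=B+A$ in \eqref{eq_s0}, so that $\xi=C+v\,\partial_qG+w\,\partial_pG$. If $\xi$ is critical, differentiating in $v$ and $w$ shows that $G$ is critical. If the line is unobstructed, then $G=0$, and then $C=0$.

In types (III) and (IV), a critical $\xi$ has $\nabla(\partial_pA)=\nabla(\partial_w\xi)=0$, so $A=0$ by \eqref{eq_smooth}. Now use \eqref{eq_III} and \eqref{eq_IV}, together with $\nabla(\partial_pA_2)=-\nabla(\partial_pA_1)$ in type (III).
\end{proof}

\begin{theorem}\label{thm_criterion}
Let $X$ be a smooth complete intersection of any multidegree, with $m\ge4$, containing at least two lines. Then $\cH(X)$ is smooth of pure dimension $2\delta$ if and only if $X$ has no obstructed line, no tangential pair and no degenerate line. In that case $\cH(X)=H(X)$.
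\end{theorem}

\begin{proof}
Suppose none of the three configurations occurs. By Lemma~\ref{lem_M} and the preceding proof, no $\cE_Z^*$ with $Z\in\cH(X)$ contains a nonzero critical element. So the section is transverse even on each orbit. Hence $\cH(X)$ is smooth of dimension $2\delta$, and type (I) is dense in it.

Conversely, an obstructed line that is skew to another line gives a non-transverse point of type (I). An obstructed line meeting another line gives a nonzero critical element $A_1+A_2$, and so does a tangential pair of unobstructed lines. The space $\{w\in T_p:f(w\,\partial_pA_1)=0\}$ has dimension at least $m\ge4$. It therefore contains a vector outside $W$, which gives a non-transverse point of type (III).

Finally, let $L$ be degenerate, with $C+vQ$ critical. The quadratic form
$$\partial\mapsto f(3v^2\partial^2C+v^3\partial^2Q)$$
on $U^*$ has a nontrivial zero. Choose the basis $p,q$ of $U$ so that this zero is $\partial_q$. Take $B\in qS'(U)$ with $\partial_qB=Q$. As before, there is $w\in T_p\setminus W$ with $f(w\,\partial_pB)=0$. This gives a non-transverse point of type (IV).
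\end{proof}

We will use the following case of \cite[Thm.~2.1]{DM}. If $m\ge3$ and $\delta\ge0$, then $F$ is nonempty, and it is smooth of dimension $\delta$ for general $X$. If $\delta\ge1$, it is connected for every $X$.

\begin{proof}[Proof of Theorem~\ref{thm_general}]
The bundle $\cE$ is generated by $S(V)^*$. By Bertini's theorem, a general $f$ is transverse on each of the four orbits. So $\cH(X)$ is smooth of dimension $2\delta$, type (I) is dense, and $\cH(X)=H(X)$. The type (I) locus is open in $\Sym^2F$, which is irreducible if $\delta\ge1$.
\end{proof}

\section{Normality of $H(X)$}\label{sec_normal}

In this section $n\ge2d-2$. Put
$$\beta=2m+n-8=2\delta-(n-2d+4)\le2\delta-2.$$

\begin{lemma}\label{lem_boundary}
The points of $\cH(X)$ of types \textup{(II)}, \textup{(III)} and \textup{(IV)} that contain a non-free line form a set of dimension at most $\beta$.
\end{lemma}

\begin{proof}
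By Lemma~\ref{lem_nonfree}, the lines with $c(L)=c\ge1$ form a set of dimension at most $m+d-4-c$. By \eqref{eq_h1}, the schemes of type (II) on these lines form a set of dimension at most
$$(m+d-4-c)+(\delta+c-2)=\beta.$$
By \eqref{eq_TL}, those of type (IV) form a set of dimension at most
$$(m+d-4-c)+1+(n-d-2+c)+(m-3)=\beta.$$

For type (III), we must show that the triples $(p,L_1,L_2)$ with $p\in L_1\cap L_2$ and $L_1$ non-free form a set of dimension at most $\beta-(m-3)=m+n-5$. Let $F_p$ be the scheme of lines of $X$ through $p$. Its tangent space at $L$ has dimension $n-d-1+c(L)$. The triples with $\dim F_p\le n-d-1$ contribute at most
$$(m+d-5)+1+(n-d-1)=m+n-5.$$

Now let $X'\subseteq X$ be irreducible and locally closed, with $\dim F_p=k=n-d-1+j$ for all $p\in X'$, where $j\ge1$. It suffices to show that $\dim X'+2k\le m+n-5$. Choose an irreducible family $\mathcal T$ of pointed lines $(p,L)$ that dominates $X'$ and has dimension $\dim X'+k$. After shrinking $\mathcal T$, its image $\cB\subseteq F$ is locally closed, and $c(L)=c\ge j$ is constant on $\cB$.

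Suppose the general fiber of $\mathcal T\to\cB$ is a curve. Then the lines of $\cB$ sweep out the closure of $X'$, and Lemma~\ref{lem_nonfree} gives
$$(\dim X'+k-1)+j\le\dim X'+d-3.$$
This says $n\le2d-1-2j$, contrary to $n\ge2d-2$. So $\mathcal T\to\cB$ is generically finite. Hence $\dim X'+k\le m+d-4-j$, and adding $k$ gives $\dim X'+2k\le m+n-5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By \eqref{eq_h1}, obstructed lines have $c(L)\ge2$. So they form a set of dimension at most $m+d-6=\beta-\delta\le\delta-2$. Since $F$ is locally defined by $d+r$ equations in the Grassmannian, it is a local complete intersection of dimension $\delta\ge1$, smooth in codimension one. It is therefore normal. Being connected, it is irreducible. The non-transverse points of type (I) form a set of dimension at most $\beta$.

By Proposition~\ref{prop_transverse} and Lemma~\ref{lem_M}, every non-transverse point contains a non-free line. With Lemma~\ref{lem_boundary}, this shows that the whole non-transverse locus has dimension at most $\beta\le2\delta-2$. Every component of $\cH(X)$ has dimension at least $2\delta$. So $\cH(X)$ is a local complete intersection of pure dimension $2\delta$, and its singular locus is the non-transverse locus. By Serre's criterion, it is normal.

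The points of types (II), (III) and (IV) whose lines are free form sets of dimensions at most
$$2\delta-1,\qquad(\delta+1)+(n-d-1)+(m-3)=2\delta-1,\qquad 2\delta-2.$$
Together with Lemma~\ref{lem_boundary}, this shows that type (I) is dense. Hence $\cH(X)=H(X)$, and it is irreducible because $F$ is. This proves (1). Part (2) is now Theorem~\ref{thm_criterion}.
\end{proof}

\section{Eckardt Points and Optimality}\label{sec_optimal}

In this section $r=1$ and $d\ge4$.

\subsection{The Fermat hypersurface}

\begin{proof}[Proof of Theorem~\ref{thm_optimal}(2)]
Let $p=(1,\zeta,0,\dots,0)$ with $\zeta^d=-1$. The lines joining $p$ to the points of $X$ whose first two coordinates vanish form a family of dimension $n-3$ in $X$. For each of them $T_L$ has codimension two. So $h^0(N_{L|X})\ge2(n-3)>\delta$, and $L$ is obstructed.

Two such lines carry nonzero critical elements of $S(U_1)$ and $S(U_2)$. These are independent, since $p^d$ is not critical. For any $w$, some nonzero combination of them satisfies the one linear condition in Proposition~\ref{prop_transverse}(III). We obtain a family of singular points of dimension $2(n-3)+(n-4)=3n-10=\beta$.
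\end{proof}

\subsection{Non-normal examples}
Let $4\le n\le2d-3$. Write $V=\la e_0,e_1\ra\oplus V'$, with coordinates $z_0,z_1$ on the first summand and projection $\pi:V\to V'$. Fix independent vectors $q_1,q_2\in V'$. Choose a form $h$ of degree $d$ on $V'$, vanishing at $q_1$ and $q_2$, such that, in polarized notation,
\begin{itemize}
\item[(a)] $h$ defines a smooth hypersurface;
\item[(b)] $h(q_1^{d-1}q_2)\ne0$ and $h(q_1q_2^{d-1})\ne0$;
\item[(c)] if $u\in V'$ and $h(u^kq_i^{d-k})=0$ for $i=1,2$ and $1\le k\le d-2$, then $u=0$.
\end{itemize}
Such an $h$ exists. The conditions are open in the space of forms vanishing at $q_1$ and $q_2$, and (a) holds for a general such form. Conditions (b) and (c) hold for
$$y_1^{d-1}y_2+y_1y_2^{d-1}+\sum_{i=1}^2\sum_{k=2}^{d-2}y_i^{d-k}\ell_{ik}^k.$$
Here $y_1,y_2$ are linear forms dual to $q_1,q_2$, and the $\ell_{ik}$ span $\la q_1,q_2\ra^\perp$. This is possible because $2(d-3)\ge n-3$.

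Let $X$ be the smooth hypersurface
$$z_0^{d-1}z_1+z_1^d+h\circ\pi=0.$$
It contains the lines $L_i=\bbP\la e_0,q_i\ra$. We have $T_{e_0}=\{z_1=0\}$, and $T_{L_i}$ is cut out in $T_{e_0}$ by $h(\pi(\cdot)q_i^{d-1})=0$. Fix a norm on $V$.

\begin{lemma}\label{lem_limit}
Consider a sequence of lines $\bbP\la p,q\ra\subseteq X$ with $p\to e_0$, $q\to q_i$, $\pi(p)\ne0$ and $\pi(p)/|\pi(p)|\to u$. Then $h(u^kq_i^{d-k})=0$ for $1\le k\le d-2$.
\end{lemma}

\begin{proof}
Rescale $p$ and subtract a small multiple of $p$ from $q$, so that $p=e_0+\alpha_0e_1+p'$ and $q=\alpha_1e_1+q'$ with $p',q'\in V'$. Then
$$(\alpha_0+\theta\alpha_1)+(\alpha_0+\theta\alpha_1)^d+h\bigl((p'+\theta q')^d\bigr)=0$$
identically in $\theta$. The coefficients of $1$ and $\theta$ give $\alpha_0,\alpha_1=O(|p'|^{d-1})$. The coefficient of $\theta^{d-k}$ then gives $h(p'^{\,k}q'^{\,d-k})=-\alpha_0^k\alpha_1^{d-k}=o(|p'|^k)$.
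\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_optimal}(1)]
Suppose that $H(X)$ is normal. We will find a bounded meromorphic function that is not holomorphic.

\emph{Step 1: a bounded function.} The restriction of $\Phi$ to $s=1$ is still smooth, by rescaling. Let $Y$ be the preimage of $H(X)$ under it, and write $q_\pm=q\pm v$. Then $Y$ is normal. By flat base change, it is the scheme-theoretic closure of the scheme where $t\ne0$ and both lines $\la p\pm tw,q_\pm\ra$ lie in $X$.

Let $y\in Y$ be any point with $(p,q_+,q_-,t)=(e_0,q_1,q_2,0)$. We claim that $\pi(p)/t$ is bounded on $Y\setminus\{t=0\}$ near $y$. Otherwise there is a sequence tending to $y$ with $t/|\pi(p)|\to0$ and $\pi(p)/|\pi(p)|\to u\ne0$. The directions of both vectors $\pi(p\pm tw)$ then tend to $u$. Lemma~\ref{lem_limit}, applied to both lines, contradicts (c). By normality, $\pi(p)/t$ is holomorphic on $Y$ near $y$.

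\emph{Step 2: an arc in $Y$.} Let $e'\ne e_0$ be a point of $X\cap\bbP\la e_0,e_1\ra$. The line $\bbP\la e',q_2\ra$ lies in $X$ and is skew to $L_1$. Near this pair, $H(X)$ is locally isomorphic to $F\times F$, so $F$ is reduced at $L_1$. The lines of $X$ through $e_0$ form a smooth variety of dimension $n-3$, while the tangent space of $F$ at $L_1$ has dimension at least $2(n-3)$. So there is a holomorphic arc $L(\tau)$ in $F$ with $L(0)=L_1$ and $e_0\notin L(\tau)$ for $\tau\ne0$.

Let $V''=\{u\in V':h(uq_1^{d-1})=h(uq_2^{d-1})=0\}$. By (b), $V'=\la q_1,q_2\ra\oplus V''$. So $L(\tau)$ is spanned by a vector $q_+(\tau)$ with $q_+(0)=q_1$ and a vector
$$p_+=e_0+\kappa(\tau)q_2+\rho(\tau),\qquad\rho(\tau)\in\la e_1\ra\oplus V'',\quad\kappa(0)=0,\quad\rho(0)=0.$$
If $\rho$ were identically zero, Lemma~\ref{lem_limit} would contradict (b). Hence $\rho=2t(\tau)w(\tau)$, where $t(\tau)$ is a positive power of $\tau$ and $w_0=w(0)\ne0$. Put $p_-=e_0+\kappa q_2$, $q_-=q_2$ and $p=(p_++p_-)/2$, and complete $(p,q_+,q_-,w)$ to a basis by constant vectors. This defines an arc in $Y$ through a point $y$ as in Step 1. The scheme of type (III) given by $y$ lies in $X$, so $w_0\in T_{e_0}$. Thus $w_0\in V''\subseteq T_{L_2}$.

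\emph{Step 3: a deformation of the arc.} Over $\C\{\tau\}[\epsilon]/(\epsilon^2)$, keep the other basis vectors and put
$$\tilde p=p+\epsilon tw_0,\qquad\tilde t=(1-\epsilon)t,\qquad\tilde w=w+\epsilon(w-w_0).$$
Then $\tilde p+\tilde t\tilde w=p_+$ and $\tilde p-\tilde t\tilde w=p_-+2\epsilon tw_0$. Both lines still lie in $X$, because $w_0\in T_{L_2}$. Since $\tau$ is not a zero divisor, the deformed arc factors through $Y$. Its restriction to $\tau=0$ is the constant map to $y$.

Choose $\lambda\in V^*$ vanishing on $e_0,e_1,q_2$, with $\lambda(w_0)=1$. By Step 1, $\lambda(p-tw)/t$ is holomorphic on $Y$ at $y$. Its pullback to the deformed arc is $2\epsilon$, which is not constant on $\tau=0$. This is a contradiction.
\end{proof}

\section{Singularities for Cubic Hypersurfaces}\label{sec_cubic}

From now on $X$ is a smooth cubic hypersurface and $n\ge5$. By Section~\ref{sec_normal}, $H(X)=\cH(X)$ has dimension $4n-12$, and its singular points are the non-transverse ones.

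\subsection{Lines and planes of the second type}
Let $\Lambda=\bbP(E)\subseteq X$ be a line or a plane, and put $T_\Lambda=\nabla(\Sym^2E)^\perp$. The quadrics $x\mapsto f(x^2u)$, $u\in V$, form a space isomorphic to $V/T_\Lambda$ with no base point on $\Lambda$. So $\dim V/T_\Lambda\ge\dim E$, and $\Lambda$ is \emph{of the second type} when equality holds. A plane of the second type thus carries a base-point-free \emph{net} of conics.

By Bertini's theorem, the singular members of this net form a curve. At most three of them are double lines. Indeed, three double lines span the net, so they are not concurrent, and $\la x_0^2,x_1^2,x_2^2\ra$ contains no other double line.

Let $L=\bbP(U)$ be a line of $X$. By \eqref{eq_smooth}, $K_L$ contains no nonzero square. So $c(L)\le1$, and $L$ is unobstructed by \eqref{eq_h1}. If $L$ is of the second type, then $K_L=\la ab\ra$ for two distinct points $a,b\in L$, and $\nabla(a^2),\nabla(b^2)$ form a basis of $T_L^\perp$. Lemma~\ref{lem_M} gives $M(L,p)=T_L$ for all $p\in L$. Put
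$$R_L=\{v\in T_L: f(v\,U\,T_L)=0\}\supseteq U.$$
Then $R_L/U$ is the common kernel of the pencil of bilinear forms $f(x\,\cdot\,\cdot)$, $x\in U$, on $T_L/U$. Up to a scalar, this pencil is the matrix of linear forms in \cite[Def.~2.5]{Z2}. So $L$ is a \emph{higher triple line} if and only if $R_L\ne U$.

\begin{lemma}\label{lem_cubicconfig}
\begin{enumerate}
\item Let $L$ be of the second type and $v\in T_L\setminus U$. There is $C\in\Sym^3U$ with $C+abv$ critical if and only if $v\in R_L$, and then $C$ is unique. So the degenerate lines are the higher triple lines.
\item Distinct lines $L_1,L_2$ form a tangential pair if and only if $L_1+L_2$ belongs to the net of a plane of the second type. In that case both lines are of the second type and $T_{L_1}=T_{L_2}$.
\item If $L$ is of the second type and a plane $P\subseteq X$ satisfies $L\subset P\subseteq\bbP(R_L)$, then $P$ is of the second type and $2L$ belongs to its net.
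\end{enumerate}
\end{lemma}

\begin{proof}
(1) The conditions are $\nabla(bv)=-\nabla(\partial_aC)$ and $\nabla(av)=-\nabla(\partial_bC)$. The map $C\mapsto(\nabla\partial_aC,\nabla\partial_bC)$ is an isomorphism $\Sym^3U\to T_L^\perp\oplus T_L^\perp$. So a solution is unique, and it exists exactly when $\nabla(av)$ and $\nabla(bv)$ vanish on $T_L$.

(2) Incident lines form a tangential pair exactly when both are of the second type and $T_{L_1}=T_{L_2}$. In that case the restriction of the cubic to the plane $P$ they span is singular along both lines, so $P\subseteq X$. For $u\in T_{L_1}$, the conic $f(x^2u)$ on $P$ is a multiple of the equation of $L_1+L_2$. Since $T_{L_1}$ has codimension two and $T_P$ has codimension at least three, $P$ is of the second type and $L_1+L_2$ is in its net.

Conversely, suppose $L_1+L_2$ is in the net of $P$. The vectors $u$ whose conic is a multiple of $L_1+L_2$ form a subspace of codimension two. It is contained in both $T_{L_i}$, and hence equal to both.

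(3) For $u\in T_L$, the conic $f(x^2u)$ on $P$ is a multiple of the equation of $2L$. Now argue as in (2).
\end{proof}

\begin{proposition}\label{prop_singlocus}
The singular points of $H(X)$ are exactly the following.
\begin{itemize}
\item[(III)] The schemes $(L_1,L_2,w)$ such that $L_1+L_2$ is in the net of a plane of the second type and $w\in T_{L_1}$.
\item[(IV)] The schemes $(L,p,W,w)$ such that $L$ is a higher triple line, $W\subseteq R_L$, $w\in T_L$, and either $p\in\{a,b\}$ or $\bbP(W)\subseteq X$.
\end{itemize}
At each of them, the critical elements of $\cE_Z^*$ form a one-dimensional space.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{prop_transverse}. Types (I) and (II) are transverse. In type (III), Lemmas~\ref{lem_M} and~\ref{lem_cubicconfig} show that a nonzero critical element exists exactly for the stated pairs, and that it is unique up to scale. The form $\nabla(\partial_pA_1)$ lies in $T_{L_1}^\perp\setminus T_p^\perp$, so its kernel on $T_p$ is $T_{L_1}$.

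In type (IV), a nonzero critical element exists exactly when $L$ is of the second type and $v\in R_L$. It is then a multiple of $C+abv$. By Lemma~\ref{lem_M}(1), the kernel of $\nabla(\partial_pB)$ on $T_p$ is $T_L$. Since $f(v^2U)=0$, the remaining condition reads $f(v^3)\,\partial_q(a)\,\partial_q(b)=0$. The first factor vanishes if and only if $\bbP(W)\subseteq X$. The other two vanish if and only if $p=a$ or $p=b$, respectively.
\end{proof}

In both cases $w$ varies in a $\bbP^{n-5}$. For $n=4$ the same argument leaves no choice of $w$, in agreement with \cite{Z1}.

\subsection{Dimension count}

\begin{lemma}\label{lem_gauss}
The planes of the second type form a family of dimension at most $n-5$. The lines of the second type with $\dim R_L/U=j$ form a family of dimension at most $n-3-j$.
\end{lemma}

\begin{proof}
Let $\cB$ be a smooth irreducible locally closed family of lines or planes $\Lambda=\bbP(E)$ of the second type. The map $\gamma:V\to V^*$, $\gamma(x)=\nabla(x^2)$, is finite. On $E$ it is given by a regular sequence of $\dim E$ quadrics. A general fiber of $\gamma|_E$ is reduced and its ideal contains no linear form, so it spans $E$. Thus, for general $(E,x)$ with $x\in E$, the space $E$ is spanned by a subset of the finite set $\gamma^{-1}(\gamma(x))$. So $(E,x)\mapsto\gamma(x)$ is generically finite onto its image, and its differential has generic rank $\dim\cB+\dim E$.

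A first-order deformation $\phi:E\to V$ of $\Lambda$ in $X$ satisfies $f(x^2\phi(x))=0$ on $E$. This is a linear syzygy of a regular sequence of quadrics, so it is trivial. In other words $\phi(E)\subseteq T_\Lambda$. Hence, for general $(E,x)$,
$$\dim\cB+\dim E\le\dim\nabla(x\,T_\Lambda).$$
For a plane, the right side is at most $\dim T_\Lambda=n-2$. For a line, $\nabla(xR_L)\subseteq T_L^\perp$, so the right side is at most $2+\dim T_L/R_L=n-1-j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_cubic}]
(1) The net of a plane of the second type always contains a pair of distinct lines. So (1) follows from Proposition~\ref{prop_singlocus}.

(2) By Lemma~\ref{lem_gauss}, the singular points of type (III) form a set of dimension at most $(n-5)+1+(n-5)=2n-9$. The same count applies to those of type (IV) with $\bbP(W)\subseteq X$. Indeed, by Lemma~\ref{lem_cubicconfig}(3) the plane is of the second type and leaves at most three choices for $L$. Those with $p\in\{a,b\}$ contribute at most $(n-3-j)+(j-1)+(n-5)=2n-9$.

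On the Fermat cubic, take
\begin{equation}\label{eq_fermat}
a=(1,-1,0,\dots,0),\quad b=(0,0,b_2,\dots,b_{n-1},0),\quad v=(0,\dots,0,1),
\end{equation}
with $b\ne0$ and $\sum b_i^3=0$. These vectors have disjoint supports, so $\nabla$ kills $ab$, $av$ and $bv$. Thus $L=\bbP\la a,b\ra$ is of the second type, $v\in R_L$, and $abv$ is critical. Varying $b$ and $w$ gives a family of singular points of dimension $(n-4)+(n-5)$.

(3) By (2), the singular locus has codimension at least $2n-3\ge4$. A local complete intersection that is regular in codimension three is locally factorial \cite[XI, Cor.~3.14]{SGA2}.

The other claims can be checked on $Y=\Phi^{-1}(H(X))$. Let $y\in Y$ be singular, so that $t=0$ at $y$. Let $L$ be a line of the corresponding scheme, and let $\xi$ span its critical space. The eight equations of $Y$ have differential of rank seven at $y$, and already along $\GL(V)$. So near $y$, $Y$ is the hypersurface $\psi=f(\xi)=0$ in a smooth variety, $d\psi(y)=0$, and $dt\ne0$ on the Zariski tangent space $T_yY$.

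Since $A=0$, formula \eqref{eq_frame} gives $\psi=\psi_0+t\mu(w)+O(t^2)$, where $\psi_0$ and the linear form $\mu$ do not depend on $w$. By the proof of Proposition~\ref{prop_singlocus}, at $y$ the kernel of $\mu$ on $T_p$ is $T_L$. Let $\eta\in T_yY$ move $w$ in a direction $w'\in T_p\setminus T_L$. The Hessian of $\psi$ satisfies $\operatorname{Hess}(\eta,\cdot)=\mu(w')\,dt$. So on $T_yY$ the vector $\eta$ is isotropic and not in the kernel, and the Hessian has rank at least two.

Thus $Y$ is analytically of the form $u_1u_2=\varphi(u_3,u_4,\dots)$, that is, of type $cA$. Such a singularity is terminal when its singular locus has codimension at least three \cite[1.42]{Kol}.
\end{proof}

\begin{remark}\label{rem_F2}
Let $F_2\subseteq F$ be the scheme of lines of the second type, defined as the degeneracy locus of $\nabla:\Sym^2U\to(V/U)^*$. Its components have dimension at least $n-3$, hence exactly $n-3$ by Lemma~\ref{lem_gauss}. Its tangent space at $L$ is the kernel of
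$$\Hom(U,T_L/U)\to(T_L/U)^*,\qquad\phi\mapsto\nabla\bigl(\phi(a)b+a\phi(b)\bigr).$$
The cokernel is dual to $R_L/U$, so the kernel has dimension $n-3+\dim R_L/U$. Thus the singular points of $F_2$ are exactly the higher triple lines.
\end{remark}

\section{The Two Divisors}\label{sec_divisors}

We prove Theorem~\ref{thm_divisors}. Let $\cU\subseteq\Sym^3V^*$ be the set of smooth cubic forms.

\subsection{Irreducibility and codimension}
For $k=1,2$, fix a basis of $V$ consisting of $e_0,e_1,e_2$, of $u_1,\dots,u_{n-3-k}$, and of $e_0',\dots,e_k'$. Call the dual coordinates $x_i$, $z_j$ and $y_i$. Put $U=\la e_0,e_1\ra$, $W=\la e_0,e_1,e_2\ra$ and $T=\{y_0=\dots=y_k=0\}$. Define subspaces of $\Sym^3V$ by
$$\Xi_1=e_0e_1V+U\,W\,T,\qquad\Xi_2=W\,W\,T,$$
and let $\cA_k=\Xi_k^\perp$. The definitions give $\cD_k=\GL(V)\cdot(\cA_k\cap\cU)$. Both sets contain the Fermat cubic, by \eqref{eq_fermat} and by considering its plane of points $(\alpha_0,-\alpha_0,\alpha_1,-\alpha_1,\alpha_2,-\alpha_2,0,\dots,0)$. So they are nonempty and irreducible. They are closed in $\cU$, since they are characterized by the existence of a flag with $f(UWT)=0$ or $f(WWT)=0$, respectively. They are proper subsets by Theorems~\ref{thm_general} and~\ref{thm_cubic}(1).

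Consider the differential at $(1,f)$ of the action map $\GL(V)\times\cA_k\to\Sym^3V^*$. The annihilator of its image is the space of elements of $\Xi_k$ that are critical for $f$. To see that $\cD_k$ is a divisor, it suffices to find one $f\in\cA_k$, not necessarily smooth, for which this space is a line. Take
$$f=x_0^2y_0+x_1^2y_1+x_2^2\ell+(x_0+x_1+x_2)\sum_jz_j^2,$$
where $\ell=x_2$ if $k=1$ and $\ell=y_2$ if $k=2$. The kernel of $\nabla$ on $\Sym^2W$ is $K=\la e_0e_1,e_0e_2,e_1e_2\ra$. Write a critical element of $\Xi_k$ as
$$\xi=e_0e_1e'+\sum_ju_jQ_j+\xi_0,\qquad e'\in\la e_0',e_1'\ra,\quad Q_j\in\Sym^2W,\quad\xi_0\in\Sym^3W.$$
The equations $f(e_1\partial_{e_0}\xi)=f(e_0\partial_{e_1}\xi)=0$ give $e'=0$. Next, $Q_j=\partial_{u_j}\xi$ lies in $K$. The equations $f(u_j\partial_{e_i}\xi)=0$, $i=0,1,2$, say that any two of the three coefficients of $Q_j$ add up to zero. So $Q_j=0$. Finally, all derivatives of $\xi_0$ lie in $K$, so $\xi_0$ is a multiple of $e_0e_1e_2$.

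Thus $\cD_k$ is an irreducible divisor. Moreover, at a general $f\in\cA_k$ its conormal line is the space of critical elements of $\Xi_k$. For $k=1$, Lemma~\ref{lem_cubicconfig}(1) shows that this line is spanned by
\begin{equation}\label{eq_conormal}
e_0e_1e_2+C_f,\qquad C_f\in\Sym^3U,
\end{equation}
and that $C_f$ depends continuously on $f\in\cA_1\cap\cU$. For $k=2$ the line lies in $\Sym^3W$, because being critical imposes at most nine conditions on this ten-dimensional space.

\subsection{The divisors are distinct}
Suppose $\cD_1=\cD_2$. Then the conormal line at a general $f\in\cA_2$ is spanned by an element $abv+C\in\Sym^3W$, with $a,b,v$ independent and $C\in\Sym^3\la a,b\ra$. Its second derivatives span $\la a,b,v\ra$, so $W=\la a,b,v\ra$. Its first derivatives $ab$, $bv+\partial_aC$ and $av+\partial_bC$ are independent, so they span the kernel of $\nabla$ on $\Sym^2W$. The net of $\bbP(W)$ is the annihilator of this kernel. None of the three derivatives involves $v^2$, so the net contains a double line.

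But the net of a general $f\in\cA_2$ is a general plane in the $\bbP^5$ of conics, and such a plane misses the Veronese surface. Hence $\cD_1\ne\cD_2$.

\subsection{Cubic fourfolds}
Let $n=5$. The local period map on $\cU$ is a submersion. The preimage in $\cU$ of a Noether--Lefschetz divisor is locally the pullback of a finite union of smooth hyperplane sections of the period domain \cite[\S\S2--3]{Has}. If it contained $\cD_1$, then every local analytic branch of $\cD_1$ would be smooth. So the conormal lines at smooth points of $\cD_1$ would have only finitely many limits at any given point.

Let $f_0$ be the Fermat cubic, and take $a,b,v$ as in \eqref{eq_fermat}. Choose the basis so that $(e_0,e_1,e_2)=(a,b,v)$ and $T=T_L$. Then $f_0\in\cA_1$ and $C_{f_0}=0$. Approaching $f_0$ through general elements of $\cA_1$ and using \eqref{eq_conormal}, we see that $\la abv\ra$ is a limit of conormal lines at $f_0$. As $b$ runs over the curve $b_2^3+b_3^3+b_4^3=0$, we obtain infinitely many limits. So $\cD_1$ lies in no Noether--Lefschetz divisor. This completes the proof of Theorem~\ref{thm_divisors}.\qed

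\end{document}
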